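\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{Optimal Download Cost of Private Information Retrieval\\ for Arbitrary Alphabets and Colluding Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $T$-private information retrieval, a user obtains one of $K$ messages from $N$ replicated databases while hiding its index from every $T$ of them. Let each message consist of $L$ $M$-ary symbols, let the answers be $M'$-ary, and put $\ell=L\log_{M'}M$. For $T=1$, Sun and Jafar found the minimum worst-case download $D_L$ when $M=M'$, and confined it to three consecutive values when $M\neq M'$. We determine $D_L$ exactly, over all linear and non-linear schemes, for every $N,K,T,M,M'$ and every $L$ above an effectively computable threshold. With $C$ denoting the capacity, $D_L=\lceil \ell/C\rceil$, except at explicitly described lengths where one more symbol is needed. No exceptions occur when $\gcd(N,T)=1$, in particular when $T=1$. We also find a different exact formula for short messages. For $T\le N/2$ and every length, we show that $D_L-\ell/C$ is bounded independently of $K$, $L$ and the alphabets. Finally, $D_L$ can equal $\lceil\ell/C\rceil+2$ even for $T=1$, and a formula covering all parameters would decide the existence of MDS codes over every alphabet.
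\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{CGKS} lets a user fetch one of $K$ messages, replicated at $N$ databases, without disclosing which one. When the index must be hidden from any $T$ colluding databases, the largest possible ratio of message size to download size is the capacity \cite{SJcap,SJT}
\begin{equation}
C=\left(1+\frac TN+\frac{T^2}{N^2}+\cdots+\frac{T^{K-1}}{N^{K-1}}\right)^{-1}.
\end{equation}
Sun and Jafar \cite{SJ} studied the finite version of this question. They asked for the smallest worst-case number $D_L$ of downloaded $M'$-ary symbols when a message has exactly $L$ $M$-ary symbols. Writing $\ell=L\log_{M'}M$ and $L'=\lceil\ell\rceil$, they proved for $T=1$ that
\begin{equation}\label{eq:SJ}
\lceil \ell/C\rceil\le D_L\le\lceil L'/C\rceil .
\end{equation}
The bounds coincide for $M=M'$ and differ by up to two symbols otherwise. They proposed $T>1$ as the next problem, and noted that arbitrary alphabets may not support the required MDS codes.

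Later work concentrated on lengths at which capacity is attained. Zhang and Xu \cite{ZX} showed that the shortest such length for linear schemes is $g(N/g)^{K-1}$, where $g=\gcd(N,T)$, and attained it over every field with at least $N$ elements \cite{XZ}. Message sizes under expected, rather than worst-case, download are studied in \cite{TSC,DPKK}, and prescribed unequal answer lengths in \cite{BU}.

This paper treats mismatched alphabets and collusion together. For each choice of $N,K,T,M,M'$ we find $D_L$ for all but finitely many $L$. We also give an exact formula for short messages, and an upper bound for all lengths that reduces to the one in (\ref{eq:SJ}) when $T=1$. We do not obtain the exact value at every length, and Section \ref{sec:obst} describes two obstacles to doing so.

Our converses adapt the recursion of \cite{SJcap,SJT} to cardinalities, and our component schemes adapt those of \cite{SJT,ZX,XZ}. The main new step is to run several components over different auxiliary alphabets, whose sizes are tuned so that each database almost exactly fills a whole number of download symbols.

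{\it Notation: $[a:b]=\{a,\ldots,b\}$, $\one(\cdot)$ is an indicator, and $\avg$ is a uniform average. The letter $S$ always denotes a $T$-element subset of $[1:N]$. An integer vector is balanced if its entries differ by at most one. A surjection is regular if all its fibers have the same size.}

\section{Problem Statement}
Let $K\ge2$, $1\le T<N$ and $M,M'\ge2$. Each database holds $W_1,\ldots,W_K\in\mathcal W=[0:M-1]^L$. To obtain $W_\theta$, the user draws queries $Q_1^{[\theta]},\ldots,Q_N^{[\theta]}$ independently of the messages. Database $n$ replies with an $M'$-ary string $A_n^{[\theta]}$ that is determined by its query and the messages. The length of the string may depend on the query, but not on the messages. We require
\begin{align}
&\text{[Correctness]}&&\text{the queries and answers determine $W_\theta$, for all message values},\\
&\text{[Privacy]}&&\text{for every $S$, the law of $(Q_n^{[\theta]})_{n\in S}$ does not depend on $\theta$}.
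\end{align}
The download cost $D$ is the maximum of $\sum_n|A_n^{[\theta]}|$ over $\theta$ and the queries, and $D_L$ is its minimum over all schemes. As in \cite{SJ}, upload is not counted, and we make no attempt to keep it small.

Throughout, we write
\begin{gather*}
m=M^L,\quad q=M',\quad \ell=\log_q m,\quad L'=\lceil\ell\rceil,\quad r=T/N,\quad g=\gcd(N,T),\\
\nu=N/g,\quad\tau=T/g,\quad L_*=g\nu^{K-1},\quad D_*=\frac{L_*}{C}=g\,\frac{\nu^K-\tau^K}{\nu-\tau}.
\end{gather*}

An \emph{MDS code} over an alphabet $\mathcal X$ means a subset of $\mathcal X^N$ that projects bijectively onto $\mathcal X^S$ for every $S$. A positive integer $s$ is \emph{good} if, for some abelian group $\G$ of order $s$, a subgroup of $\G^N$ is an MDS code. If $T\in\{1,N-1\}$, every $s$ is good, by the repetition and parity codes. Products of good integers are good. Reed--Solomon codes therefore show that $s$ is good whenever each prime power in its factorization is at least $N$. In particular,
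\begin{equation}\label{eq:good}
s\equiv1 \!\!\pmod{N!}\ \text{ is good},\qquad\text{and}\qquad p^e\text{ is good for every integer $p\ge2$ if $2^e\ge N$}.
\end{equation}

\section{Results}
\subsection{Optimal Download Cost for Long Messages}
Call $L$ \emph{exceptional} if $\ell/C$ is an integer but $M^L$ is not the $L_*$-th power of an integer.

\begin{theorem}\label{thm:long}
There is an effectively computable constant $c=c(N,M,M')$ such that, for all $K$, $T$ and $L\ge cK\nu^K$,
\[
D_L=\begin{cases}\ell/C+1&\text{if $L$ is exceptional},\\ \lceil \ell/C\rceil&\text{otherwise}.\end{cases}
\]
The right side is a lower bound on $D_L$ for every $L$.
\end{theorem}

Section \ref{sec:conv} proves the converse and Section \ref{sec:ach} proves achievability. We note four consequences.
\begin{enumerate}
\item If $g=1$, no length is exceptional. Indeed, $D=\ell/C$ means $m^{D_*}=q^{DL_*}$, and $D_*\equiv\tau^{K-1}\pmod\nu$ is coprime to $L_*$. Thus the lower bound in (\ref{eq:SJ}) is exact for all large $L$, for every pair of alphabets.
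\item All three values left open by \cite[Theorem 2]{SJ} occur infinitely often. Take $(N,K,T,M,M')=(2,3,1,3,2)$, so that $1/C=7/4$. For large $L$, the difference $\lceil L'/C\rceil-D_L$ is $2$, $1$ or $0$ when $\ell\bmod4$ lies in $(1,\frac87)$, $(\frac87,\frac{12}7)$ or $(\frac{12}7,2)$, respectively. Each interval is visited infinitely often, since $\log_23$ is irrational.
\item No MDS code over the given alphabets is needed, but their arithmetic matters. For $(N,K,T)=(4,2,2)$, the exceptional lengths are $L\equiv2\pmod4$ if $M=M'=2$, and there are none if $M=M'=4$.
\item Linear schemes can be suboptimal. Let $K=2$, let $M=M'$ be a prime power, and let $L\equiv T\pmod N$. Every $\mathbb F_M$-linear scheme downloads at least $L/C+T(N-T)/N$ symbols (Section \ref{sec:lin}), whereas $D_L\le L/C+1$ for large $L$.
\end{enumerate}

\subsection{Optimal Download Cost for Short Messages}
\begin{theorem}\label{thm:short}
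Let $\phi=\ell-L'+1\in(0,1]$ and $v=\lceil L'/(N-T)\rceil$. If $\ell<\phi\,(N/T)^{K-\lceil T/\phi\rceil}$, then
\[
D_L\ge L'+Tv .
\]
Equality holds if, in addition, $q^v$ is good, in particular if $T\in\{1,N-1\}$ or $2^v\ge N$.
\end{theorem}

The proof is in Section \ref{sec:short}.
\begin{enumerate}
\item For $M=M'$, the hypothesis reads $L<(N/T)^{K-T}$. For $T=1$, the theorem shows that the \emph{upper} bound in (\ref{eq:SJ}) is exact in this range.
\item In two families, the dependence on $K$ of the threshold in Theorem \ref{thm:long} is optimal up to the factor $K$. First, let $T=1$ and let $\log_qM$ be irrational. The lengths with $\ell=(N-1)u+\phi$, $u\in\mathbb Z$, $\phi\in[\frac14,\frac12]$, have bounded gaps. Those with $\ell<N^{K-4}/4$ have $D_L=Nu+2$, although $\ell/C<Nu+1$. Second, let $M=M'$, $T\ge2$ and $T\mid N$. Then $L=(N-T)u+1<\nu^{K-T}$ gives $D_L\ge Nu+T+1$, although $L/C<Nu+2$.
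\end{enumerate}

\subsection{Download Cost for Arbitrary Message Length}
Put $\beta=0$ if $T\mid N$, and $\beta=\frac{N}{|N-2T|}\max\{1,(2r)^{K-1}\}$ otherwise. Define
\[
\Gamma=T+\frac{T(T-1)+\beta T^2}{N-T}.
\]

\begin{theorem}\label{thm:all}
(a) Let $e\le\lceil\log_2N\rceil$ be the least positive integer for which $q^e$ is good. For every $L$,
\[
D_L<e\left(\frac{\lceil\ell/e\rceil}{C}+\Gamma\right).
\]
In particular, if $M=M'$ is good, then $L/C\le D_L<L/C+\Gamma$.

(b) Let $T\le N/2$ and $\delta>0$. There is a constant $c'=c'(N,\delta)$ such that, for all $K,M,M'$, we have $D_L\le\lceil\ell/C+\delta\rceil$ whenever $\ell\ge c'(N/T)^K$.
\end{theorem}

The proof is in Section \ref{sec:all}.
\begin{enumerate}
\item For $T=1$ we have $e=\Gamma=1$, so part (a) contains the achievability statements of Theorems 1 and 2 of \cite{SJ}.
\item For $T\le N/2$, the excess $D_L-\ell/C$ is bounded in terms of $N$ alone. For $T>N/2$ and fixed $N$, it is $O((2T/N)^K)$. By comparison, concatenating the blocks of \cite{XZ} with a scheme of rate $1-T/N$, in the manner of \cite{SJ}, leaves an excess of order $\tau^K$ at $L=L_*-1$.
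\item For $T\le N/3$ we have $\Gamma\le T+4T^2/(N-T)\le3T$. The leading term is necessary: for $M=M'$ and $K>T$, Theorem \ref{thm:short} gives $D_1-1/C>T-T/(N-T)$.
\item Suppose that $T\le N/2$, that $q^v$ is good, and that $\phi$ and $\lceil\ell/C\rceil-\ell/C$ are at least $\delta$. Then Theorems \ref{thm:short} and \ref{thm:all}(b) determine $D_L$ unless $\ell/(N/T)^K$ lies between two positive constants depending only on $N$ and $\delta$.
\end{enumerate}

\subsection{Obstacles to a Single Formula}\label{sec:obst}
One might hope that $D_L\le\lceil\ell/C\rceil+1$ always holds without collusion, or that Theorem \ref{thm:short} is exact over every alphabet. Both statements are false.

\begin{theorem}\label{thm:obst}
(a) For $(N,K,T)=(13,4,1)$, $M=4097$, $M'=2$ and $L=1$, we have $D_L=15=\lceil\ell/C\rceil+2$.

(b) Fix $N$, $T$ and $M=M'$, and let $L=N-T$. For all sufficiently large $K$, we have $D_L=N$ if and only if an MDS code exists over an alphabet of size $M$.
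\end{theorem}

The proof is in Section \ref{sec:obstproof}. For $T=2$ and $N=M+1$, the code in (b) exists exactly when a projective plane of order $M$ exists. Knowing $D_L$ for all parameters would therefore determine the orders of all finite projective planes. Related equivalences are known for ramp schemes \cite{Stinson}, symmetric PIR \cite{SH} and linear homomorphic secret sharing \cite{BW}.

\section{Proof of Theorem \ref{thm:long}: Converse}\label{sec:conv}
\subsection{Counting Answers}
Identify a query with its answer length together with the function on $\mathcal W^K$ that it requests. A scheme of cost $D$ then has finitely many queries. Let $\mathcal F_k$ be the set of query tuples $F=(F_1,\ldots,F_N)$ of positive probability when $\theta=k$. Call $F_S=(F_n)_{n\in S}$ \emph{possible} if it is part of such a tuple. By privacy, a possible $F_S$ extends to a member of $\mathcal F_k$ for every $k$.

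For a tuple $f$ of queries, $w\in\mathcal W^K$ and $k\in[0:K]$, define
\[
I_k(f,w)=\{f(w'_1,\ldots,w'_k,w_{k+1},\ldots,w_K):w'_1,\ldots,w'_k\in\mathcal W\},\qquad
h_k(f)=\avg_w\log_q|I_k(f,w)|.
\]
Thus $h_0=0$, and $h_k(f)$ is at most the total answer length of $f$.

\begin{lemma}\label{lem:step}
Let $F\in\mathcal F_k$. Then $I_k(F,w)$ is the disjoint union of the $m$ sets $I_{k-1}(F,w)$ obtained by varying $w_k$. For every $S$,
\begin{equation}\label{eq:step}
h_k(F)\ge\ell+h_{k-1}(F_S).
\end{equation}
Equality implies $|I_{k-1}(F_S,w)|=|I_{k-1}(F,w)|=|I_k(F,w)|/m$ for all $w$.
\end{lemma}
\begin{proof}
The sets are disjoint because the answers determine $w_k$. Concavity of the logarithm gives $\log_q|I_k(F,w)|\ge\ell+\avg_{w_k}\log_q|I_{k-1}(F,w)|$, with equality only if the $m$ sets have equal size. Also, $I_{k-1}(F,w)$ projects onto $I_{k-1}(F_S,w)$. Now average over $w$.
\end{proof}

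The next lemma is the counting form of Han's inequality \cite{Han}, with an equality case.

\begin{lemma}\label{lem:han}
Let $E$ be a finite nonempty set of $N$-tuples, with projections $E_S$. Then $\avg_S\log|E_S|\ge r\log|E|$. If $|E_S|=|E|^r$ for all $S$, then $|E|^{1/N}$ is an integer.
\end{lemma}
\begin{proof}
Let $Y$ be uniform on $E$. Fix any order of the coordinates, and let $t_n$ be the entropy of $Y_n$ given the coordinates that precede it. Then $\sum_nt_n=\log|E|$ and $\log|E_S|\ge H(Y_S)\ge\sum_{n\in S}t_n$. Averaging over $S$ proves the inequality.

Under the second hypothesis, $\sum_{n\in S}t_n=r\log|E|$ for every $S$. Since $T<N$, every $t_n$ equals $\frac1N\log|E|$. Any coordinate can be placed first, so $H(Y_n)=\frac1N H(Y)$ for all $n$. Hence the $Y_n$ are independent. As $Y$ is uniform, each $Y_n$ is uniform on its support, which has size $|E|^{1/N}$.
\end{proof}

Let $\alpha_k$ be the expectation of $h_k(F)$ when $\theta=k$. Let $\bar h_k$ be the expectation of $\avg_Sh_k(F_S)$, which by privacy does not depend on $\theta$. The two lemmas give $\alpha_k\ge\ell+\bar h_{k-1}$ and $\bar h_k\ge r\alpha_k$. Therefore
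\begin{equation}\label{eq:cap}
\bar h_k\ge\ell(r+\cdots+r^k)=\frac{T\ell(1-r^k)}{N-T},\qquad D\ge\alpha_K\ge\ell+\bar h_{K-1}\ge\frac{\ell}{C}.
\end{equation}
This recovers the capacity bound of \cite{SJT}, and shows that $D_L\ge\lceil\ell/C\rceil$.

\subsection{The Case of Equality}
Suppose that $D=\ell/C$. We must show that $m$ is an $L_*$-th power. The corresponding statement for linear schemes, $L_*\mid L$, is proved in \cite{ZX}.

Each inequality leading to $D\ge\ell/C$ is an average, with positive weights, of inequalities for individual $F$, $S$ and $w$. All of these must be equalities. Put $\mu_0=1$ and $\mu_k=m\mu_{k-1}^r=m^{1+r+\cdots+r^{k-1}}$. We claim that $|I_k(F,w)|=\mu_k$ for all $k\in[1:K]$, $F\in\mathcal F_k$ and $w$.

For $k=K$, this follows from $\alpha_K=D$. Suppose it holds for $k+1$. Equality in Lemma \ref{lem:step}, together with privacy, gives $|I_k(F_S,w)|=\mu_{k+1}/m=\mu_k^r$ for every possible $F_S$. For $F\in\mathcal F_k$, equality in the inequality of Lemma \ref{lem:han} then gives $|I_k(F,w)|=\mu_k$. This proves the claim.

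The last part of Lemma \ref{lem:han} now shows that $\mu_k^{1/N}$ is an integer for every $k\le K-1$. Since $L_*=N\nu^{K-2}$, both
\[
\mu_1^{1/N}=(m^{1/L_*})^{\nu^{K-2}}\qquad\text{and}\qquad(\mu_{K-1}/\mu_{K-2})^{1/N}=(m^{1/L_*})^{\tau^{K-2}}
\]
are rational. The exponents $\nu^{K-2}$ and $\tau^{K-2}$ are coprime, so $m^{1/L_*}$ is rational, and hence an integer. This completes the converse. \qed

\subsection{Linear Schemes}\label{sec:lin}
We justify the fourth consequence of Theorem \ref{thm:long}. Let $K=2$ and $L=Nu+T$, and take $F\in\mathcal F_1$ in a linear scheme. By correctness, some $L$ answer symbols have linearly independent coefficient vectors on $W_1$. The $T$ databases holding the most of these hold at least $T(u+1)$, since otherwise the total is less than $T(u+1)+(N-T)u=L$. So some possible $F_S$ has $h_1(F_S)\ge T(u+1)$. By (\ref{eq:step}) with $k=2$, we get $D\ge L+T(u+1)=L/C+T(N-T)/N$.

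\section{Proof of Theorem \ref{thm:long}: Achievability}\label{sec:ach}
We use one composition rule repeatedly (cf.\ \cite[Theorem 4]{SJ}). Suppose that scheme $i$ handles a message set of size $m_i$, and that its answer from database $n$ lies in a fixed set of size $a_{i,n}$. If $\prod_im_i\ge m$, embed $\mathcal W$ in the product of the message sets and run the schemes with independent randomness. The result is correct and private. If $\prod_ia_{i,n}\le q^{d_n}$, database $n$ can encode all its answers in $d_n$ $q$-ary symbols.

\subsection{Example}
Let $N=K=2$, $T=1$, $M=3$, $M'=2$ and $L=7$. Then (\ref{eq:SJ}) gives $17\le D_L\le18$. Over an alphabet of size $s$, the basic scheme of \cite{SJ} handles $s^2$ message values, with answer sets of sizes $(s^2,s)$. Run it once with $s=10$, and once with $s=5$ and the databases exchanged. Together the two runs handle $2500\ge3^7$ message values. The answer sets have sizes $100\cdot5\le2^9$ and $10\cdot25\le2^8$. Hence $D_7=17$.

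\subsection{Two Component Schemes}
The first component applies ramp secret sharing \cite{BM} to a truth table. PIR schemes of the same rate $1-T/N$ are well known \cite{SRR,FGHK}.

\begin{lemma}\label{lem:ramp}
Let $\G$ be a finite abelian group, let $P\ge0$ be an integer, and put $v=\lceil P/(N-T)\rceil$. Suppose that an MDS code over $\G^v$ exists. For any function $\chi$ from the message tuples to $\G^P$, the user can learn $\chi(W_1,\ldots,W_K)$ by downloading $P+Tv$ elements of $\G$, at most $v$ from each database. The law of the queries to any $T$ databases does not depend on $\chi$.
\end{lemma}
\begin{proof}
For each message tuple $w$, draw an independent uniform codeword. It assigns $v$ elements of $\G$ to each database. Keep all elements of the first $T$ databases, and the elements in $P$ fixed positions among the other $(N-T)v$. Add $\chi(w)$ in these $P$ positions. Each database receives the table of its kept elements, and returns the entry indexed by the stored messages. Any $T$ tables consist of independent uniform entries. The first $T$ answers determine the codeword, and subtraction gives $\chi$.
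\end{proof}

The second component uses the sums of \cite{SJT}, grouped into short codewords as in \cite{XZ}. It differs from those schemes in allowing a general starting vector and rounding at every level.

\begin{lemma}\label{lem:block}
Let $s$ be good and let $x_1\in\mathbb Z^N$. Define
\begin{equation}\label{eq:rec}
X_j=\sum_nx_j(n),\quad u_j=\lceil X_j/T\rceil,\quad x_{j+1}(n)=u_j-x_j(n),\quad\Lambda=\sum_{j=1}^K\binom{K-1}{j-1}X_j .
\end{equation}
Suppose that $x_j(n)\ge0$ for all $j\le K$ and all $n$. Let $P\ge\Lambda$ be an integer and put $V=\lceil(P-X_1)/(N-T)\rceil$. Then there is a scheme for messages of $P$ $s$-ary symbols that downloads $P+TV$ $s$-ary symbols, at most $x_1(n)+V$ of them from database $n$.
\end{lemma}
\begin{proof}
Let $\mathcal C\le\G^N$ be an MDS code, where $|\G|=s$.

\emph{Slots.} For each nonempty $\mathcal K\subseteq[1:K]$, give database $n$ exactly $x_{|\mathcal K|}(n)$ slots of type $\mathcal K$. Let $\Omega_k$ be the set of all slots whose type contains $k$, so that $|\Omega_k|=\Lambda$. The user draws maps $\xi_k:\G^P\to\G^{\Omega_k}$ and sends each database the coordinate functions belonging to its own slots. For a slot $\sigma$ of type $\mathcal K$, the database returns $\sum_{k\in\mathcal K}\xi_{k,\sigma}(W_k)$. The slots do not depend on $\theta$.

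\emph{Rows.} Fix $\theta$ and a type $\mathcal K\not\ni\theta$ of size $j$. Each database has exactly $u_j$ slots of type $\mathcal K$ or $\mathcal K\cup\{\theta\}$. List the slots of type $\mathcal K$ database by database, and deal them cyclically into $u_j$ rows. Since $x_j(n)\le u_j$ and $X_j\le Tu_j$, each row receives at most one slot from each database, and at most $T$ in all. Use the slots of type $\mathcal K\cup\{\theta\}$ to complete each row to one slot per database.

Over all $\mathcal K$, this gives $U=\sum_{j=1}^{K-1}\binom{K-1}{j}u_j$ rows, which partition the slots not of type $\{\theta\}$. Thus database $n$ has $x_1(n)+U$ slots.

\emph{Queries.} Put $\mathcal C_\theta=\G^{\Omega_\theta}$. For $k\ne\theta$, the set $\Omega_k$ is a union of rows; let $\mathcal C_k\le\G^{\Omega_k}$ consist of the vectors that lie in $\mathcal C$ on each row. Every $|\mathcal C_k|$ is a power of $s$ not exceeding $s^\Lambda$, so it divides $s^P$. Let $\xi_k$ be a uniformly random permutation of $\G^P$ followed by a fixed regular map onto $\mathcal C_k$. The $K$ permutations are independent.

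\emph{Privacy.} Let $\Omega_{k,S}$ be the part of $\Omega_k$ held by $S$. For every $k$, the projection $\mathcal C_k\to\G^{\Omega_{k,S}}$ is a surjective homomorphism, hence regular. Any two regular maps from $\G^P$ onto the same set differ by a permutation of $\G^P$. So $S$ sees, independently for each $k$, a uniformly random regular map $\G^P\to\G^{\Omega_{k,S}}$. This law does not depend on $\theta$.

\emph{Decoding.} The $X_1$ slots of type $\{\theta\}$ reveal their coordinates of $\xi_\theta(W_\theta)$. In each row, the undesired messages contribute a codeword of $\mathcal C$, so the user learns the contribution of $W_\theta$ modulo $\mathcal C$. At most $T$ slots of the row lie outside $\Omega_\theta$, and every coset of $\mathcal C$ contains a vector that vanishes on them. The user therefore learns the image of $\xi_\theta(W_\theta)$ under a surjective homomorphism onto a group of order $s^{X_1+(N-T)U}$.

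This locates $W_\theta$ in one part of a partition of $\G^P$ into parts of size $s^{P'}$, where $P'=P-X_1-(N-T)U\ge0$. The partition is known to the user before any answer arrives. The user labels each part bijectively by $\G^{P'}$ and, in the same round, retrieves the label of $W_\theta$ by Lemma \ref{lem:ramp} with fresh randomness. Here $v=V-U$. The additional queries seen by $S$ have the same law for all values of $\theta,\xi_1,\ldots,\xi_K$, so privacy is preserved.

The total download is $X_1+NU+P'+T(V-U)=P+TV$, and database $n$ sends at most $x_1(n)+V$ symbols.
\end{proof}

\begin{corollary}\label{cor:tight}
Let $s$ be good and $a\in\mathbb N$. Let $y\in\mathbb Z^N$ satisfy $\sum_ny_n=aD_*$ and $|y_n-aD_*/N|\le a/N$ for all $n$. Then there is a scheme for messages of $aL_*$ $s$-ary symbols in which database $n$ sends $y_n$ $s$-ary symbols.
\end{corollary}
\begin{proof}
Put $V=a(\nu^{K-1}-\tau^{K-1})/(\nu-\tau)$ and $x_1(n)=y_n-V$. Induction in (\ref{eq:rec}) gives, for $j\le K$,
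\[
X_j=ag\tau^{K-j}(\nu-\tau)^{j-1},\qquad x_j(n)=X_j/N+(-1)^{j-1}(y_n-aD_*/N).
\]
No rounding occurs, because $T\mid X_j$ for $j<K$. Since $X_j\ge a$, all $x_j(n)$ are nonnegative. Also $\Lambda=aL_*=X_1+(N-T)V$. Apply Lemma \ref{lem:block} with $P=\Lambda$.
\end{proof}

\subsection{Download Cost Above $\ell/C$}
Given a target cost $D$, let $d\in\mathbb Z^N$ be balanced with sum $D$, and put $\epsilon_n=d_n-D/N\in(-1,1)$. Since $\sum_n\epsilon_n=0$, for all real $\Sigma$ and $z$ we have
\begin{equation}\label{eq:mix}
\sum_{i=1}^N\lambda_i\bigl(z+N\one(n=i)-1\bigr)=\Sigma z+\epsilon_n,\qquad\text{where }\lambda_i=\frac{\Sigma+\epsilon_i}{N}.
\end{equation}
For $\lambda\ge0$, let $s(\lambda)$ be the largest integer at most $q^\lambda$ that is congruent to $1$ modulo $N!$. It is good by (\ref{eq:good}), and $s(\lambda)>q^\lambda-N!$.

\begin{lemma}\label{lem:slack}
Let $B=N^3L_*$ and $\eta=B\,N!\,q^{1-\ell/B}$. Every integer $D$ with $q^{CD}(1-\eta)\ge m$ is an achievable download cost.
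\end{lemma}
\begin{proof}
The hypothesis implies $\eta<1$ and $CD\ge\ell$. Take $\Sigma=D/(N^2D_*)$ in (\ref{eq:mix}). Then $\lambda_i\ge\ell/B-1>0$, so $s_i=s(\lambda_i)\ge q^{\lambda_i}(1-\eta/B)$.

For each $i\in[1:N]$, apply Corollary \ref{cor:tight} with alphabet size $s_i$, with $a=N^2$, and with $y_n=ND_*+N\one(n=i)-1$. Compose these $N$ schemes. By (\ref{eq:mix}), database $n$ has at most $q^{\Sigma ND_*+\epsilon_n}=q^{d_n}$ possible answers. By Bernoulli's inequality, the number of message values is
\[
\prod_is_i^{N^2L_*}\ge q^{CD}(1-\eta/B)^B\ge q^{CD}(1-\eta)\ge m.\qedhere
\]
\end{proof}

The loss $\eta$ decays exponentially in $L$. To compare it with the room gained by rounding up $\ell/C$, we use Baker's theorem on linear forms in logarithms, in the following form \cite{BaW}. \emph{There is an effectively computable $c_0=c_0(M,q)$ such that, for all integers $b_1,b_2$ with $b_1\ln q\ne b_2\ln M$,}
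\[
|b_1\ln q-b_2\ln M|\ge\max\{|b_1|,|b_2|,2\}^{-c_0}.
\]

Below, $c_1,c_2,c_3$ are positive, effectively computable, and depend only on $N,M,q$. Let $D=\lfloor\ell/C\rfloor+1$ and $L\ge D_*$. Then
\[
\Delta=\ln(q^{CD}/m)=\frac{DL_*\ln q-LD_*\ln M}{D_*}>0 .
\]
Since $D\le N\ell+1$ and $2\le L_*\le D_*\le L$, both integer coefficients are $O(L^2)$. Hence $\Delta\ge L^{-c_1}$, and $1-m/q^{CD}\ge\frac12L^{-c_1}$. On the other hand,
\[
\eta=B\,N!\,q\,M^{-L/B}\le\tfrac12L^{-c_1}\qquad\text{for all }L\ge c_2B\ln B .
\]
We have $D_*\le B$, and $B\ln B=O(K\nu^K)$ with a constant depending only on $N$. Lemma \ref{lem:slack} therefore gives $D_L\le\lfloor\ell/C\rfloor+1$ for $L\ge cK\nu^K$. This meets the converse unless $\ell/C$ is an integer and $m$ is an $L_*$-th power.

\subsection{Download Cost Equal to $\ell/C$}
Let $D=\ell/C$ be an integer and let $m=s^{L_*}$, so that $s^{D_*}=q^D$. Write $q=p^b$, where the integer $p$ is not a perfect power. Unique factorization gives $s=p^a$ for an integer $a$, with $aD_*=bD$ and $a=b\ell/L_*$.

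Write $a=(2N+1)u+t$ with $0\le t\le2N$, and put $a_1=u-t$ and $a_2=u+t$. Then $a=Na_1+(N+1)a_2$. Let $d,y',y''\in\mathbb Z^N$ be balanced, with sums $D$, $a_1D_*$ and $a_2D_*$. The vector
\[
z=bd-Ny'-(N+1)y''
\]
has sum zero and satisfies $|z_n|\le b+2N+1$.

If $L\ge c_3L_*$, then $a_1,a_2\ge N(b+2N+2)$. The sizes $p^N$ and $p^{N+1}$ are good by (\ref{eq:good}). Corollary \ref{cor:tight} thus applies to each of the triples $(p^N,a_1,y'-z)$ and $(p^{N+1},a_2,y''+z)$. The composition of the two schemes handles $p^{aL_*}=m$ message values. The number of possible answers of database $n$ is at most
\[
p^{N(y'_n-z_n)+(N+1)(y''_n+z_n)}=p^{bd_n}=q^{d_n}.
\]
So the cost $D$ is achievable, and Theorem \ref{thm:long} is proved. \qed

\section{Proof of Theorem \ref{thm:short}}\label{sec:short}
\subsection{Converse}
We bound the shortest answers by their lengths, as in \cite{BU}. Because the lengths may vary with the queries, we work with the maximum $H_k$ of $h_k(F_S)$ over all $S$ and all possible $F_S$.

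Suppose that $D\le L'+Tv-1$. In every query tuple, the $N-T$ shortest answers then have total length at most $L'-1$. Otherwise one of them has length at least $v$, so each of the other $T$ does too, and the total is at least $L'+Tv$.

For $k\in[1:K]$, extend a tuple attaining $H_{k-1}$ to some $F\in\mathcal F_k$. Let $S$ index the $T$ longest answers of $F$. By (\ref{eq:step}),
\[
H_k\ge h_k(F_S)\ge h_k(F)-(L'-1)\ge H_{k-1}+\phi .
\]
Let $j=K-\lceil T/\phi\rceil\le K-1$. The hypothesis says that $\ell r^j<\phi$, which forces $j\ge1$ because $\ell\ge\phi$. By (\ref{eq:cap}),
\[
H_j\ge\bar h_j>\frac{T(\ell-\phi)}{N-T}=\frac{T(L'-1)}{N-T}\ge T(v-1).
\]
Thus $H_{K-1}>T(v-1)+(K-1-j)\phi\ge Tv-\phi$. A final application of (\ref{eq:step}) gives $D\ge\ell+H_{K-1}>L'+Tv-1$, a contradiction.

\subsection{Achievability}
Embed $\mathcal W$ in $\mathbb Z_q^{L'}$. Apply Lemma \ref{lem:ramp} with $\G=\mathbb Z_q$, $P=L'$ and $\chi(w)=w_\theta$. The required MDS code exists because $q^v$ is good. \qed

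\section{Proof of Theorem \ref{thm:all}}\label{sec:all}
\subsection{The Cost of Rounding}
Let $\rho=(N-T)/T$, and start (\ref{eq:rec}) with $X_1=Ta$ for an integer $a\ge0$. Put $\zeta_j=u_j-X_j/T\in[0,1)$. Then $X_{j+1}=\rho X_j+N\zeta_j$, so
\begin{equation}\label{eq:X}
X_j=Ta\rho^{j-1}+N\sum_{i=1}^{j-1}\zeta_i\rho^{j-1-i}.
\end{equation}
If $T\mid N$, which includes the case $\rho=1$, every $\zeta_i$ vanishes. Otherwise the last term of (\ref{eq:X}) is at most $\rho^{j-1}TN/(N-2T)$ when $\rho>1$, and at most $TN/(2T-N)$ when $\rho<1$. Since $\sum_j\binom{K-1}{j-1}\rho^{j-1}=r^{1-K}$, in all cases
\begin{equation}\label{eq:Lambda}
Tar^{1-K}\le\Lambda\le T(a+\beta)r^{1-K}.
\end{equation}
If $\tau^J\mid a$, then $\zeta_i=0$ for $i\le J$. When also $\rho>1$, we may therefore replace $\beta$ by $\beta\rho^{-J}$ in (\ref{eq:Lambda}).

\subsection{Part (a)}
Put $s=q^e$, $P=\lceil\ell/e\rceil$ and $a=\max\{0,\lfloor Pr^{K-1}/T-\beta\rfloor\}$. Let $x_1$ be balanced with sum $Ta$. If $x_j$ is balanced and nonnegative, then its largest entry is $\lceil X_j/N\rceil\le u_j$, so $x_{j+1}$ is also balanced and nonnegative. We have $\Lambda\le P$, by (\ref{eq:Lambda}) if $a>0$, and because $\Lambda=0$ if $a=0$.

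Lemma \ref{lem:block} now applies. Since $Ta>Pr^{K-1}-T(\beta+1)$, the download in $s$-ary symbols is
\begin{align*}
P+T\left\lceil\frac{P-Ta}{N-T}\right\rceil&\le P+\frac{T(P-Ta-1)}{N-T}+T\\
&<\frac{P(N-Tr^{K-1})}{N-T}+T+\frac{T^2(\beta+1)-T}{N-T}=\frac PC+\Gamma .
\end{align*}
Each $s$-ary symbol is sent as $e$ $q$-ary symbols. \qed

\subsection{Part (b)}
Fix $N$, $T\le N/2$ and $\delta$. If the claim fails, there is a sequence of counterexamples with $\ell r^K\to\infty$. Passing to a subsequence, either $K$ is constant or $K\to\infty$. Put $D=\lceil\ell/C+\delta\rceil$. Since $C>1/2$, we have $CD\ge\ell+\delta/2$. If $K$ is constant, then $\eta\to0$ in Lemma \ref{lem:slack}, uniformly in $q$. Hence $D$ is eventually achievable, a contradiction.

Now let $K\to\infty$. All implied constants below depend only on $N$. It suffices to handle $q^{CD-o(1)}$ message values with download $D$. Put
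\[
Z=Cr^{K-1}(D-NK)/T\longrightarrow\infty .
\]
Let $J$ be the largest integer with $J^2\tau^J\le Z$, so that $J\to\infty$, and put $a=N^2\tau^J$.

\emph{The components.} For each $i\in[1:N]$, start (\ref{eq:rec}) from $x_1(n)=ra+N\one(n=i)-1$. Then $X_1=Ta$ and $0\le x_1(n)\le a=u_1$. Since $X_{j+1}\ge(N-T)u_j\ge Tu_j$, the $u_j$ are nondecreasing. Thus $0\le x_j(n)\le u_j$ for all $j$.

Let $V$ be the least integer with $P:=Ta+(N-T)V\ge\Lambda$, and put $E=Ta+NV$. These numbers do not depend on $i$. Lemma \ref{lem:block} gives a scheme of message length $P=(1-r)E+rTa$ in which database $n$ sends $E/N+N\one(n=i)-1$ symbols.

Define $\beta'$ by $E=Tr^{1-K}(a+\beta')/C$. If $T\mid N$ or $J\ge K$, no rounding occurs, so $P=\Lambda=Tar^{1-K}$ and $\beta'=0$. Otherwise $\rho>1$ and $r^{K-1}\le\rho^{-J}$. In that case $\Lambda\le P<\Lambda+N$ and the refined form of (\ref{eq:Lambda}) give $0\le\beta'=O(\rho^{-J})$.

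\emph{The alphabets.} In (\ref{eq:mix}), take
\[
\Sigma=\frac{D-NK}{E}=\frac{Z}{a+\beta'}=\Theta(J^2).
\]
Run component $i$ over an alphabet of size $s(\lambda_i)=q^{\lambda_i-\gamma_i}$. Then $\gamma_i\ge0$ and $\gamma:=\sum_i\gamma_i=O(2^{-\Sigma/N})$. In particular, $a\gamma\to0$ and $\beta'\Sigma\to0$, so $a(\Sigma-\gamma)=Z-o(1)$.

By (\ref{eq:mix}), the base-$q$ logarithm of the size of the answer set of database $n$ is
\[
d_n-K-\gamma(E/N-1)-N\gamma_n\le d_n-\lambda_0,\qquad\text{where }\lambda_0=K+\gamma(E/N-1)\ge K .
\]
We fill the remaining room with Lemma \ref{lem:ramp}, retrieving $N-T$ further message symbols over an alphabet of size $s(\lambda_0)=q^{\lambda_0-o(1)}$. The composition has download $D$. The base-$q$ logarithm of its number of message values is
\begin{align*}
(\Sigma-\gamma)P+(N-T)\lambda_0-o(1)&=(1-r)D+rTa(\Sigma-\gamma)-o(1)\\
&=(1-r)D+r^KCD-o(1)=CD-o(1).
\end{align*}
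Here we used $Kr^K\to0$ and $C(1-r^K)=1-r$. This eventually exceeds $\ell$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:obst}}\label{sec:obstproof}
\subsection{Part (a)}
Here $12<\ell<12+1.5/4096<12+12/28560=13C$. Hence $\lceil\ell/C\rceil=13$ and $L'=13$, and (\ref{eq:SJ}) gives $D_L\le\lceil13/C\rceil=15$.

Suppose that $D\le14$. Among all possible queries to all databases, let $f$ have the largest answer length, say $d$. In any tuple containing $f$, the other twelve answers have at most $b$ bits in total, where $b=12$ if $d\le2$ and $b=14-d$ otherwise.

Put $t_k=\min_w|I_k(f,w)|$, so that $t_0=1$ and $t_4\le2^d$. Extend $f$ to a member of $\mathcal F_k$. The disjoint union in Lemma \ref{lem:step} gives $2^bt_k\ge4097\,t_{k-1}$, and so $t_k>2^{12-b}t_{k-1}$. If $d\le2$, the integers $t_k$ strictly increase, so $t_4\ge5>2^d$. If $d\ge3$, then $t_4>2^{4(d-2)}\ge2^d$. Both cases are impossible. \qed

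\subsection{Part (b)}
For large $K$, Theorem \ref{thm:short} gives $D_L\ge N$. If the code exists, Lemma \ref{lem:ramp} gives $D_L\le N$.

Conversely, take a scheme of cost $N$. For $F\in\mathcal F_K$, (\ref{eq:step}) gives $h_{K-1}(F_S)\le N-\ell=T$ for every $S$. By (\ref{eq:cap}), the expectation of $\avg_Sh_{K-1}(F_S)$ is at least $T(1-r^{K-1})$. Now $\avg_Sh_{K-1}(F_S)$ is an average of $m\binom NT$ logarithms of integers in $[1:M^N]$. It therefore lies in a finite set that does not depend on $K$. So, for large $K$, some $F\in\mathcal F_K$ has $h_{K-1}(F_S)=T$ for every $S$.

For this $F$, we have $h_K(F)=N$, and (\ref{eq:step}) is an equality. Lemma \ref{lem:step} gives
\[
|I_{K-1}(F,w)|=|I_{K-1}(F_S,w)|=M^T\qquad\text{for all $S$ and $w$}.
\]
Every $T$ answers thus have total length at least $T$, while all $N$ have total length at most $N$. By averaging, every $T$ answers have total length exactly $T$. As $T<N$, each answer has length one. Hence $I_{K-1}(F,w)$ is an MDS code over the $M$-ary alphabet. \qed

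\section{Conclusion}
For every pair of alphabets and every collusion level $T<N$, the optimal download for long messages is the capacity bound rounded up, with one extra symbol at the exceptional lengths. For each fixed system, this closes the gap in \cite{SJ} and solves its extension to colluding databases at all but finitely many lengths. Short messages obey a different formula, and for $T\le N/2$ the change takes place at lengths of order $(N/T)^K$.

The exact cost at the remaining lengths is still open, including for $T=1$ with mismatched alphabets. We also do not know whether $D_L-\ell/C$ is bounded independently of $K$ when $T>N/2$.

\end{document}
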